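\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\widehat{\mathbb Z}^{\times}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Galois symmetries of Ehrhart quasi-polynomials}
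\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The units modulo the period permute the constituents of a quasi-polynomial. We study which units fix the Ehrhart quasi-polynomials of the rational translates $P+v$ of a rational $d$-polytope $P$. All translates have the gcd property if and only if $P$ is a translate of a lattice zonotope, which answers a question of de Vries--Yoshinaga and Higashitani--Murai--Yoshinaga. More generally, for each single Ehrhart coefficient we determine the symmetries common to all translates from the faces of $P$, and we show that the gcd property for all translates is equivalent to nonnegativity. An individual translate obeys a crystallographic restriction: if $v$ has large prime order $p$, then its group of symmetries is either $\F_p^\times$ or cyclic of order $n$ with $\varphi(n)\le d$. We also classify the equalities $\ehr_{P+v}=\ehr_{Q+w}$ between generic translates of prime order. Finally, if a lattice polytope has no parallel facets and its facet normals generate the lattice, then a generic translate is determined among all translated lattice polytopes, up to unimodular equivalence, by its Ehrhart quasi-polynomial alone.
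\end{abstract}

\maketitle

\section{Introduction}

By Ehrhart's theorem, the function $\ehr_P(t)=\#(tP\cap\Z^d)$ of a rational polytope $P\subset\R^d$ is a quasi-polynomial. This means that there are a period $\rho$ and polynomials $f_k$ $(k\in\Z/\rho\Z)$, called {\bf constituents}, with $\ehr_P(t)=f_k(t)$ for $t\equiv k \pmod\rho$. In natural examples many constituents coincide. The best known pattern is the {\bf gcd property}, which says that $f_k$ depends only on $\gcd(k,\rho)$. It holds for characteristic quasi-polynomials of integral arrangements \cite{KTT}, for fundamental alcoves of root systems \cite{Suter}, and for rational translates of lattice zonotopes \cite{ABM,DY}. De Vries and Yoshinaga \cite{DY} asked what coincidences among constituents say about the shape of a polytope, and proposed to study all rational translates $P+v$ together. Higashitani, Murai and Yoshinaga \cite{HMY} extended this study from lattice polytopes to rational polytopes.

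A small example shows what can happen. Let $\Delta$ be the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. A direct count gives
\[
\ehr_{\Delta+(\frac17,\frac27)}(t)=
\begin{cases}
\frac12t^2+\frac32t+1 & (t\equiv0 \bmod 7),\\
\frac12t^2-\frac12t & (t\equiv1,2,4 \bmod 7),\\
\frac12t^2+\frac12t & (t\equiv3,5,6 \bmod 7).
\end{cases}
\]
We point out three features.
\begin{itemize}
\item[($\alpha$)] The gcd property fails for the linear coefficient, and the same coefficient takes a negative value.
\item[($\beta$)] The constituents are fixed by $k\mapsto 2k$. This map has order $3$, which is the order of a rotation of a plane lattice.
\item[($\gamma$)] The residues $1,2,4$ are the values of the facet normals $(1,0),(0,1),(-1,-1)$ at $(1,2)$. So the quasi-polynomial carries information about the facets.
\end{itemize}
Each of the three results of this paper explains one of these features.

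\subsection{First result}
The group $\U=\varprojlim(\Z/n\Z)^\times$ acts on the indices of the constituents of every quasi-polynomial $f$. We call $a\in\U$ a {\bf symmetry} of $f$ if $f_{ak}=f_k$ for all $k$. Thus $f$ has the gcd property exactly when every $a\in\U$ is a symmetry.

For a lattice polytope $P$, it was shown in \cite{DY} that all rational translates of $P$ have the gcd property if and only if $P$ is a zonotope. The rational case was left open in \cite[Problem 6.7(2)]{DY} and again in \cite[Problem 9.1]{HMY}. The implication (1) $\Rightarrow$ (4) below settles it.

\begin{theorem}\label{thm:zonotope}
For a rational $d$-polytope $P\subset\R^d$, the following are equivalent.
\begin{itemize}
\item[(1)] $\ehr_{P+v}$ has the gcd property for all $v\in\Q^d$.
\item[(2)] Some $a\in\U\setminus\{\pm1\}$ is a symmetry of $\ehr_{P+v}$ for all $v\in\Q^d$.
\item[(3)] Every constituent of $\ehr_{P+v}$ has nonnegative coefficients for all $v\in\Q^d$.
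\item[(4)] $P$ is a translate of a lattice zonotope.
\end{itemize}
\end{theorem}

That (4) implies the other conditions is known from \cite[Proposition 3.1]{ABM} and \cite{DY}. We deduce the theorem from a statement about one coefficient at a time. Let $E_j(P;k)$ be the coefficient of $t^j$ in the $k$th constituent of $\ehr_P$. Let $\lin F$ be the linear subspace parallel to a polytope $F$. If $F$ is a facet of a rational polytope $G$, then the image of $G$ in $\R^d/\lin F$ is a segment. Its length relative to the image of $\Z^d$ is the {\bf lattice width of $G$ over $F$}.

\begin{theorem}\label{thm:coefficient}
Let $P\subset\R^d$ be a rational $d$-polytope and $0\le j\le d-1$. The following are equivalent.
\begin{itemize}
\item[(1)] The function $k\mapsto E_j(P+v;k)$ has the gcd property for all $v\in\Q^d$.
\item[(2)] There is $a\in\U\setminus\{\pm1\}$ with $E_j(P+v;a)=E_j(P+v;1)$ for all $v\in\Q^d$.
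\item[(3)] $E_j(P+v;1)\ge0$ for all $v\in\Q^d$.
\item[(4)] Every $(j+1)$-face of $P$ is centrally symmetric and has integral lattice width over each of its facets.
\end{itemize}
If they hold, then $E_j(P+v;k)\geq 0$ for all $v$ and $k$.
\end{theorem}

Hence the symmetries of the $j$th coefficient that are common to all translates form one of the three groups $\{1\}$, $\{\pm1\}$ and $\U$. The next theorem separates the first two cases. It refines \cite[Theorem 1.5]{HMY}, which treats all coefficients together.

\begin{theorem}\label{thm:symmetric}
Let $P$ and $j$ be as above. Then $E_j(P+v;-k)=E_j(P+v;k)$ for all $v\in\Q^d$ and $k\in\Z$ if and only if
\begin{itemize}
\item for $j=0$: the difference body $P-P$ is a lattice polytope;
\item for $j\ge1$: $P$ is centrally symmetric, say about $c$, and the affine hull of every $j$-face of $2(P-c)$ contains a lattice point.
\end{itemize}
\end{theorem}

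\subsection{Second result}
We next consider one translate at a time. Put $\T=\R^d/\Z^d$. We identify $v\in\Q^d$ with its class in $\T$, so that $v$ has a finite order. A subset of $\T$ is {\bf thin} if it is a finite union of proper closed subgroups. We say that $P$ {\bf multi-tiles} if its translates by $\Z^d$ cover almost every point of $\R^d$ the same number of times.

\begin{theorem}\label{thm:multitile}
For every rational $d$-polytope $P\subset \R^d$ there is a thin set $Z$ with the following property. For rational $v\notin Z$, the constituents of $\ehr_{P+v}$ with indices in $\U$ are all equal if and only if $P$ multi-tiles.
\end{theorem}

So if $P$ does not multi-tile, its translates with the gcd property lie in a thin set. If $P$ is a lattice polytope that multi-tiles, then every translate of prime order outside $Z$ has the gcd property, even when $P$ is not a zonotope.

As ($\beta$) shows, an individual translate can have an intermediate group of symmetries. For $v$ of prime order $p$ not dividing the denominator of $P$, consider the group
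\[
\Sigma_P(v)=\{a\in\F_p^\times\mid \ehr_{P+av}=\ehr_{P+v}\}.
\]
When $P$ is a lattice polytope, this is the group of symmetries of $\ehr_{P+v}$ modulo $p$, and $\Sigma_P(v)=\F_p^\times$ is the gcd property. The following theorem needs no genericity assumption on $v$.

\begin{theorem}[Crystallographic restriction]\label{thm:crystal}
Let $P\subset\R^d$ be a rational $d$-polytope. For all but finitely many primes $p$ and for every $v$ of order $p$, the group $\Sigma_P(v)$ either equals $\F_p^\times$ or has order $n$ with $\varphi(n)\le d$.
\end{theorem}

Here $\varphi$ is Euler's function. In dimensions two and three, a proper group therefore has order $1,2,3,4$ or $6$. The bound on $\varphi(n)$ cannot be lowered (Example \ref{ex:sharp}).

\subsection{Third result}
The lattice point counts of \emph{all} translates determine a rational polytope up to a lattice translation \cite{Alhajjar,HMY}, and Freyer and Hofst\"atter \cite{FH} proved the same for convex bodies. Other uniqueness theorems use dilation factors that are not integers. These include the results of Royer \cite{Royer} and Rocha-Neves \cite{Rocha}, and a result of Robins described in \cite[\S1]{FH} that uses one irrational translate. In the next theorem the data consist of one ordinary Ehrhart quasi-polynomial, and the translation vector is not given. Following \cite{DY}, we call a rational translate of a lattice polytope {\bf almost integral}.

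\begin{theorem}\label{thm:torelli}
Let $P\subset\R^d$, $d\geq 2$, be a lattice $d$-polytope. Suppose that no two facets of $P$ are parallel and that the primitive facet normals generate $\Z^d$. Then there is a thin set $Z$ such that, for every rational $v\notin Z$, each almost integral polytope in $\R^d$ with the same Ehrhart quasi-polynomial as $P+v$ is the image of $P+v$ under $\GL_d(\Z)\ltimes\Z^d$.
\end{theorem}

Neither hypothesis can be dropped (Example \ref{ex:hyp}). For arbitrary rational polytopes we can still describe all coincidences between generic translates of prime order. Write $e(s)=\exp(2\pi\sqrt{-1}\,s)$ and $\widehat P(\xi)=\int_Pe((\xi,y))\,dy$. Let $M_P$ be the subgroup of $\Z^d$ generated by those $\xi\in\Z^d$ for which $\widehat P(t\xi)\ne0$ for some integer $t\ge1$.

\begin{theorem}\label{thm:generic}
For rational $d$-polytopes $P,Q\subset\R^d$ there is a thin set $Z$ such that the following are equivalent for all $v,w\notin Z$ of the same prime order.
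\begin{itemize}
\item[(1)] $\ehr_{P+v}=\ehr_{Q+w}$.
\item[(2)] $\ehr_P=\ehr_Q$, and there is an isomorphism $\sigma:M_P\to M_Q$ such that $(\sigma\xi,w)\equiv(\xi,v)$ modulo $\Z$ and $\widehat Q(t\sigma\xi)=\widehat P(t\xi)$ for all $\xi\in M_P$ and all integers $t\ge1$.
\end{itemize}
If $M_P=M_Q=\Z^d$, then such a $\sigma$ exists if and only if $w=gv$ in $\T$ for some $g\in\GL_d(\Z)$ such that $gP$ and $Q$ are equidecomposable by lattice translations, up to sets of measure zero.
\end{theorem}

The last statement is in the spirit of the proposal of Haase and McAllister \cite{HM} to explain coincidences in Ehrhart theory by scissors congruence.

\subsection*{Organization of the paper}
Section 2 collects the known results that we use. In Section 3 we recover the coefficient functions of a face from those of the polytope. Theorems \ref{thm:zonotope} and \ref{thm:coefficient} are proved in Section 4, Theorem \ref{thm:symmetric} in Section 5, and Theorem \ref{thm:multitile} in Section 6. Section 7 derives Theorems \ref{thm:crystal}, \ref{thm:torelli} and \ref{thm:generic} from one proposition on cyclic subgroups of $\T$. Examples and open problems are in Sections 8 and 9.

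\section{Translated lattice point enumerators and their coefficients}

For a statement $A$, the symbol $[A]$ is $1$ if $A$ is true and $0$ otherwise. For a rational subspace $V\subset\R^d$, let $\pi_V:\R^d\to\R^d/V$ be the projection. The quotient carries the lattice $\pi_V(\Z^d)$. We write $\vol_V$ for the Lebesgue measure on translates of $V$ normalized by the lattice $V\cap\Z^d$, and $\vol(G)=\vol_{\lin G}(G)$. A point has volume $1$.

\subsection{Coefficient functions}
For a rational polytope $G\subset\R^d$ of any dimension and $x\in\R^d$, put
\[
\TL_{G,x}(t)=\#\big((tG+x)\cap\Z^d\big)\qquad(t\in\Z_{\ge0}),
\]
as in \cite{DY,HMY}. This depends only on the class of $x$ in $\T$. We use the following result of \cite{McM78}.

\begin{theorem}[McMullen]\label{thm:mcmullen}
Suppose that $qG$ and $L$ are lattice polytopes, where $q\in\Z_{>0}$, and let $x\in\R^d$. If $s$ is restricted to one residue class modulo $q$, then $\#((sG+tL+x)\cap\Z^d)$ is a polynomial of degree at most $d$ in $(s,t)\in\Z_{\ge0}^2$.
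\end{theorem}

In particular
\[
\TL_{G,x}(t)=\sum_{j=0}^dc_j^G(t,x)\,t^j,
\]
where $c_j^G(k,x)$ depends only on $k$ modulo $q$ and on $x\in \T$. For lattice polytopes these functions are studied in \cite{FH}. By interpolation, $c_j^G(k,x)$ is a linear combination of $d+1$ of the values $\TL_{G,x}(t)$ with $t>0$ and $t\equiv k \pmod q$. The coefficients of this combination do not depend on $G$ or $x$.

We record three consequences. Since $\ehr_{G+v}(t)=\TL_{G,tv}(t)$, we have
\begin{equation}\label{eq:constituent}
E_j(G+v;k)=c_j^G(k,kv)\qquad(v\in\Q^d);
\end{equation}
see \cite[Lemma 2.4]{HMY}. Comparing constant terms in Theorem \ref{thm:mcmullen} gives, for a lattice polytope $L$,
\begin{equation}\label{eq:constant}
c_0^{G+L}(k,x)=c_0^G(k,x),\qquad\text{and in particular}\qquad c_0^L(k,x)=[x\in\Z^d].
\end{equation}
Finally, let $V$ be a rational subspace of dimension $j$ containing $\lin G$, and let $y$ be a vertex of $G$. The leading term of the lattice point count in the affine space $ty+x+V$ gives
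\begin{equation}\label{eq:leading}
c_j^G(k,x)=\vol_V(G)\,[ky+x\in V+\Z^d].
\end{equation}

\subsection{The arrangement}
From now on $P\subset\R^d$ is a rational $d$-polytope and $qP$ is a lattice polytope. Let $\mathcal A$ be the arrangement of the hyperplanes $(u,x)=n/q$, where $u$ is a primitive facet normal of $P$ and $n\in\Z$. It divides $\R^d$ into relatively open {\bf cells}, and rational points are dense in each cell. The image of the hyperplanes in $\T$ is the thin set $Z_P=\bigcup_u\ker(qu)$, where integer vectors are regarded as characters $\T\to\R/\Z$. The next lemma is essentially \cite[Theorem 1.1]{HMY}.

\begin{lemma}\label{lem:cells}
The functions $x\mapsto\TL_{P,x}(t)$ and $x\mapsto c_j^P(k,x)$ are constant on each cell. Their restrictions to a coset $H$ of a subtorus of $\T$ are locally constant outside the sets $H\cap\ker(qu)$ that differ from $H$. These sets are closed and have measure zero in $H$.
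\end{lemma}

\begin{proof}
Write $P$ as the set of solutions of the inequalities $(u,y)\ge b_u$, where $qb_u\in\Z$. A lattice point $z$ lies in $tP+x$ if and only if $(u,x)\le(u,z)-tb_u$ for all $u$. The right-hand sides lie in $\frac1q\Z$, so this condition depends only on the cell of $x$. The remaining assertions follow.
\end{proof}

\subsection{The local formula}
The standard inner product induces an inner product on each quotient $W=\R^d/V$ by a rational subspace. For a face $F$ of a polytope $R\subset W$, let $\pi_F$ be the projection along $\lin F$. Let $C_F$ be the cone generated by $\pi_F(R)-\pi_F(F)$.

\begin{theorem}[Berline--Vergne {\cite[Theorem 20 and Corollary 30]{BV}}]\label{thm:BV}
There is a real-valued function $\mu$ on the pointed rational affine cones in the spaces $W$, invariant under lattice translations and under $x\mapsto-x$, such that every full-dimensional rational polytope $R$ in any $W$ satisfies
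\[
E_j(R;k)=\sum_{F}\vol(F)\,\mu\big(k\pi_F(F)+C_F\big),
\]
where $F$ runs over the $j$-faces of $R$.
\end{theorem}

\section{From a polytope to its faces}

The jump of $\TL_{P,x}$ at a generic point of a hyperplane of $\mathcal A$ counts lattice points in a facet; see \cite[Lemma 6.3]{HMY} and \cite[\S2]{FH}. We need a version for all faces and all points. We use the face operator of the polytope algebra (compare \cite{McM89,Morelli}), in a local form that applies to periodic functions.

For a closed convex polyhedron $K$ and $\xi\in\R^d$, let $K^\xi$ be the set where $(\xi,\cdot)$ attains its maximum on $K$, and let $K_\xi=K^{-\xi}$. These sets may be empty. Call $f:\R^d\to\R$ {\bf locally polyhedral} if near each point it is a finite linear combination of indicator functions of closed convex polyhedra.

\begin{lemma}\label{lem:operator}
For each $\xi\in\R^d$ there is a linear operator $D_\xi$ on locally polyhedral functions such that $D_\xi f(x)=\sum_i\lambda_i\one_{K_i^\xi}(x)$ whenever $f=\sum_i\lambda_i\one_{K_i}$ near $x$. It satisfies
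\begin{equation}\label{eq:face}
D_\xi\,c_j^P(k,\cdot)=c_j^{P_\xi}(k,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
To see that $D_\xi$ is well defined, suppose that $\sum_i\lambda_i\one_{K_i}=0$ near $x$. We may discard the $K_i$ that do not contain $x$. Let $C_i$ be the cone generated by $K_i-x$. Then $\sum_i\lambda_i\one_{C_i}=0$ on $\R^d$, and so $\sum_i\lambda_i=0$. We have $x\notin K_i^\xi$ if and only if $C_i$ meets the set $\{y\mid(\xi,y)=1\}$. Choose a compact convex subset $B$ of this set that meets all such $C_i$. Applying the Euler characteristic to $\sum_i\lambda_i\one_{C_i\cap B}=0$ shows that the $\lambda_i$ with $x\notin K_i^\xi$ have sum zero. Hence the $\lambda_i$ with $x\in K_i^\xi$ also have sum zero, as required.

For $t\geq1$ we have the locally finite sum $\TL_{P,x}(t)=\sum_{z\in\Z^d}\one_{z-tP}(x)$, and $(z-tP)^\xi=z-tP_\xi$. So $D_\xi$ sends $x\mapsto\TL_{P,x}(t)$ to $x\mapsto\TL_{P_\xi,x}(t)$. Interpolation gives \eqref{eq:face}.
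\end{proof}

Let $V$ be a rational subspace. We call $\xi\in V^\perp$ {\bf $V$-generic} if every edge of $P$ orthogonal to $\xi$ is parallel to $V$. Almost every $\xi\in V^\perp$ is $V$-generic. For such $\xi$ we have $\lin P_\xi\subset V$, and $P_\xi$ is the fiber of $P$ over a vertex of $\pi_V(P)$. Every vertex of $\pi_V(P)$ arises in this way.

The following lemma is the main tool for the first result.

\begin{lemma}\label{lem:mean}
Suppose that $\gamma=c_j^P(1,\cdot)$ vanishes on all cells of dimension greater than $m$. Let $C$ be a cell of dimension $m$ and let $V=\lin C$.
\begin{itemize}
\item[(1)] For every $V$-generic $\xi$, we have $\gamma=c_j^{P_\xi}(1,\cdot)$ on $C$.
\item[(2)] If $m>j$, then $\gamma$ has mean zero on the image $H$ of $\aff C$ in $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $x\in C$. Every other cell that meets a small neighborhood of $x$ has dimension greater than $m$. So $\gamma=\gamma(x)\one_{\aff C}$ near $x$. Since $\xi\in V^\perp$, we have $(\aff C)^\xi=\aff C$, and hence $D_\xi\gamma(x)=\gamma(x)$. Now apply \eqref{eq:face}.

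(2) Fix a $V$-generic $\xi$, and put $G=P_\xi$. Almost every point of $\aff C$ lies in an $m$-dimensional cell parallel to $V$. By (1), $\gamma=c_j^G(1,\cdot)$ almost everywhere on $H$. Let $y$ be a vertex of $G$, let $x_0\in C$, and let $t\equiv1\pmod q$ be positive. For $x\in x_0+V$, the polytope $tG+x$ lies in $ty+x_0+V$. As $(t-1)y\in\Z^d$, this affine space contains a lattice point if and only if $y+x_0\in V+\Z^d$. In that case its lattice points form a coset of $V\cap\Z^d$. Integrating over $V/(V\cap\Z^d)$ therefore gives
\[
\int_H\TL_{G,x}(t)\,dx=t^m\vol_V(G)\,[y+x_0\in V+\Z^d].
\]
The mean of $c_j^G(1,\cdot)$ on $H$ is the coefficient of $t^j$ in this polynomial. It is zero because $j\ne m$.
\end{proof}

\section{The gcd property and zonotopes}

We first show that a unit other than $\pm1$ acts on torsion points in a very discontinuous way.

\begin{lemma}\label{lem:graph}
Let $a\in\U\setminus\{\pm1\}$, and let $S\subset\T$ be a subtorus. The pairs $(s,as)$, where $s$ is a torsion point of $S$, are dense in $S\times S$.
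\end{lemma}

\begin{proof}
These pairs form a subgroup. If it is not dense, then there are characters $\xi,\eta$ of $S$, not both zero, with $\xi(s)+a\eta(s)=0$ for all torsion points $s$. Restricting to a suitable circle in $S$, we find integers $m,n$, not both zero, with $m+an=0$ in $\widehat\Z$. Since $a$ is a unit, $m$ and $n$ have the same valuation at every prime. So $m=\pm n\neq0$. As $\widehat\Z$ is torsion-free, we get $a=\mp1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coefficient}]
We introduce one more condition.
\begin{itemize}
\item[(5)] For every $j$-face $F$ of $P$, with $V=\lin F$, the polytope $\pi_V(P)$ is a translate of a lattice polytope, and the fiber $F'$ of $P$ over each of its vertices satisfies $\vol_V(F')=\vol(F)$.
\end{itemize}
Clearly (1) implies (2). We show that each of (2) and (3) implies (5), that (4) and (5) are equivalent, and that (5) implies (1) and (3).

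\smallskip
\emph{Step 1: if (2) or (3) holds, then $\gamma=c_j^P(1,\cdot)$ vanishes on all cells of dimension greater than $j$.}
Otherwise choose a cell $C$ of the largest dimension $m$ on which $\gamma\ne0$, so that $m>j$. The image $H$ of $\aff C$ in $\T$ is a coset $x_0+S$ of a subtorus, with $x_0$ rational. By Lemma \ref{lem:mean}(2), $\gamma$ has mean zero on $H$. On the other hand, $\gamma$ is nonzero on a subset of $H$ of positive measure.

If (3) holds, then $\gamma\ge0$ at all rational points by \eqref{eq:constituent}, and hence everywhere. This is a contradiction.

If (2) holds, then \eqref{eq:constituent} gives
\[
\gamma(x_0+s)=c_j^P(a,ax_0+as)\qquad\text{for all torsion points }s\in S.
\]
By Lemma \ref{lem:cells}, the functions $s\mapsto\gamma(x_0+s)$ and $s'\mapsto c_j^P(a,ax_0+s')$ are locally constant on open subsets $U$ and $U'$ of $S$ of full measure. By Lemma \ref{lem:graph}, every value of the first function on $U$ equals every value of the second on $U'$. So $\gamma$ is constant almost everywhere on $H$, which is again a contradiction.

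\smallskip
\emph{Step 2: the conclusion of Step 1 implies (5).}
Let $F$ be a $j$-face, $V=\lin F$, and $y$ a vertex of $F$. The affine space $-\aff F=-y+V$ is an intersection of hyperplanes of $\mathcal A$, so it contains a $j$-dimensional cell. Take a point $x$ of that cell. Let $\xi$ be $V$-generic, and let $y'$ be a vertex of $P_\xi$. By Lemma \ref{lem:mean}(1) with $m=j$ and by \eqref{eq:leading},
\[
\gamma(x)=\vol_V(P_\xi)\,[y'-y\in V+\Z^d].
\]
For a suitable $\xi$ we have $P_\xi=F$, so $\gamma(x)=\vol(F)>0$. Hence $\vol_V(P_\xi)=\vol(F)$ and $y'-y\in V+\Z^d$ for every $V$-generic $\xi$. This is (5).

\smallskip
\emph{Step 3: (4) and (5) are equivalent.}
Assume (5). Let $G$ be a $(j+1)$-face, $F$ a facet of $G$, and $V=\lin F$. Then $\pi_V(G)$ is an edge of $\pi_V(P)$, and the fibers over its endpoints are faces of $G$. By (5), this edge has integral length, and $G$ has a second facet parallel to $F$ with the same volume. As this holds for every facet $F$ of $G$, Minkowski's uniqueness theorem \cite[\S8.1]{Schneider} shows that $G$ is a translate of $-G$. For $j=0$ the symmetry is trivial. This proves (4).

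Assume (4), and let $F$ and $V$ be as in (5). Suppose that the fiber $F'$ over some vertex of $\pi_V(P)$ is $j$-dimensional. The preimage in $P$ of an edge at that vertex is a $(j+1)$-face with facet $F'$. By (4), the edge has integral length, and the fiber over its other endpoint has the same volume as $F'$. The graph of $\pi_V(P)$ is connected, so starting from $F$ we obtain (5).

\smallskip
\emph{Step 4: (5) implies (1) and (3).}
For each subspace $V$ of the form $\lin F$ with $F$ a $j$-face, choose one such face $F_V$ and a vertex $y_V$ of it. By (5), the $j$-faces parallel to $V$ all have volume $\vol(F_V)$, and they correspond bijectively to the vertices of $\pi_V(P)$. For such a face $F$, the cone $C_F$ is the cone of $\pi_V(P)$ at the corresponding vertex. Applying Theorem \ref{thm:BV} to $P+v$ and to its projections gives
\[
E_j(P+v;k)=\sum_V\vol(F_V)\,E_0\big(\pi_V(P+v);k\big).
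\]
The polytope $\pi_V(P+v)$ is a lattice polytope translated by $\pi_V(y_V+v)$. By \eqref{eq:constituent} and \eqref{eq:constant} we get
\begin{equation}\label{eq:formula}
E_j(P+v;k)=\sum_V\vol(F_V)\,\big[k(y_V+v)\in V+\Z^d\big].
\end{equation}
Each bracket tests whether $k$ is divisible by the order of $y_V+v$ in $\R^d/(V+\Z^d)$. So every term is nonnegative and has the gcd property. This proves (1), (3) and the last assertion.
\end{proof}

For lattice zonotopes, \eqref{eq:formula} is the formula of \cite[Proposition 3.1]{ABM} with its terms grouped by subspaces.

\begin{proof}[Proof of Theorem \ref{thm:zonotope}]
Each of (1), (2) and (3) implies condition (4) of Theorem \ref{thm:coefficient} for every $j$. The case $j=0$ says that all edge vectors of $P$ are integral, so $P$ is a translate of a lattice polytope. The case $j=1$ says that all $2$-faces are centrally symmetric, so $P$ is a zonotope \cite[Theorem 3.5.2]{Schneider}. For $d=1$ only the first statement is needed. Conversely, a translate of a lattice zonotope satisfies condition (4) of Theorem \ref{thm:coefficient} for every $j$, and $E_d=\vol(P)$ is a positive constant.
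\end{proof}

For lattice polytopes the widths are automatically integral, and Theorem \ref{thm:coefficient} becomes a statement about three classical families.

\begin{corollary}\label{cor:lattice}
Let $P$ be a lattice $d$-polytope with $d\ge3$. The $j$th Ehrhart coefficient has the gcd property (equivalently, is nonnegative) for all rational translates of $P$ if and only if
\begin{itemize}
\item for $j=d-1$: $P$ is centrally symmetric;
\item for $j=d-2$: $P$ multi-tiles;
\item for $1\le j\le d-3$: $P$ is a zonotope.
\end{itemize}
\end{corollary}

\begin{proof}
The first case is immediate. If all facets of $P$ are centrally symmetric, then so is $P$ \cite{Shephard}. A lattice polytope multi-tiles if and only if it and its facets are centrally symmetric \cite{GRS}. Finally, if all $m$-faces are centrally symmetric for one $m$ with $2\le m\le d-2$, then $P$ is a zonotope \cite{McM70}.
\end{proof}

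\section{Symmetric coefficients}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
(Necessity.) Negating lattice points shows that $c_j^P(k,-x)=c_j^{-P}(k,x)$. By \eqref{eq:constituent}, the hypothesis for $k=1$ gives $c_j^{-P}(-1,x)=c_j^P(1,x)$ for rational $x$. By Lemma \ref{lem:cells} this holds for all $x$.

Let $V$ be a rational subspace of dimension $j$, let $\xi$ be $V$-generic, and let $y$ and $y'$ be vertices of $P_\xi$ and $P_{-\xi}$. We apply $D_\xi$ and use $(-P)_\xi=-P_{-\xi}$. By \eqref{eq:face} and \eqref{eq:leading},
\begin{equation}\label{eq:opposite}
\vol_V(P_{-\xi})\,[y'+x\in V+\Z^d]=\vol_V(P_\xi)\,[y+x\in V+\Z^d]\qquad(x\in\R^d).
\end{equation}
For $j=0$ this says that $P_\xi-P_{-\xi}\in\Z^d$ for generic $\xi$. These points are the vertices of $P-P$.

Let $j\ge1$. By \eqref{eq:opposite}, $\vol_V(P_\xi)=\vol_V(P_{-\xi})$ for almost all $\xi\in V^\perp$. Up to a constant factor, the $j$th area measure of $P$ is the sum over the $j$-faces $F$ of the Euclidean volume of $F$ times the spherical measure on the normal cone of $F$ \cite[\S4.2]{Schneider}. So $P$ and $-P$ have the same $j$th area measure. The Aleksandrov--Fenchel--Jessen theorem \cite[\S8.1]{Schneider} says that, for $1\le j\le d-1$, this measure determines a $d$-dimensional convex body up to translation. Hence $P$ is symmetric about a point $c$. If $F=P_\xi$ is a $j$-face, then $P_{-\xi}=2c-F$, and \eqref{eq:opposite} gives $2(y-c)\in V+\Z^d$. This is the stated condition.

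(Sufficiency.) Let $j\ge1$. For a $j$-face $F$, put $F^*=2c-F$. Then $C_{F^*}=-C_F$. By hypothesis, $\pi_F(F^*)$ and $\pi_F(F)$ differ by a lattice vector. The invariance properties of $\mu$ give
\[
\mu\big(-k\pi_F(F+v)+C_F\big)=\mu\big(k\pi_F(F+v)-C_F\big)=\mu\big(k\pi_F(F^*+v)+C_{F^*}\big).
\]
Now multiply by $\vol(F)=\vol(F^*)$, sum over $F$, and use Theorem \ref{thm:BV}.

Let $j=0$, and take $q\ge2$. We have $P+q(-P)=(P-P)+(q-1)(-P)$, where $q(-P)$ and $P-P$ are lattice polytopes. By \eqref{eq:constant},
\[
c_0^P(k,x)=c_0^{(q-1)(-P)}(k,x)=c_0^{-P}((q-1)k,x)=c_0^P(-k,-x).
\]
Taking $x=kv$ finishes the proof.
\end{proof}

\section{Galois orbits and multiple tilings}

Unfolding the integral over $\T$ gives the standard formula
\begin{equation}\label{eq:fourier}
\int_\T\TL_{P,x}(t)\,e(-(\xi,x))\,dx=t^d\,\widehat P(t\xi)\qquad(\xi\in\Z^d,\ t\ge1).
\end{equation}
Also, $\TL_{P,-x}(1)$ is the number of translates of $P$ by $\Z^d$ that contain $x$. So $P$ multi-tiles if and only if $\widehat P$ vanishes on $\Z^d\setminus\{0\}$, that is, if and only if $M_P=0$. The next lemma is a form of the well-known equidistribution of Galois orbits of torsion points; compare \cite{Bilu}.

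\begin{lemma}\label{lem:orbit}
Let $U\subset\T$ be open and nonempty. There is a thin set $Z$ such that, for every rational $v\notin Z$, some $a\in\U$ with $a\equiv1\pmod q$ satisfies $av\in U$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of $a\in\U$ with $a\equiv1\pmod q$. Let $y\in\Q/\Z$ have order $n$. The image of $\Gamma$ in $(\Z/n\Z)^\times$ has index at most $\varphi(q)$, and Gauss sums modulo $n$ have absolute value at most $\sqrt n$. So the mean of $e(ay)$ over $\Gamma$ has absolute value at most $\varphi(q)\sqrt n/\varphi(n)$, which tends to $0$ as $n\to\infty$.

Choose a continuous function $\psi\ge0$ supported in $U$ with integral $1$, and a real trigonometric polynomial $h$ with $|\psi-h|<\frac14$. There is an $n_0$ with the following property. If $(\xi,v)$ has order greater than $n_0$ for every nonzero frequency $\xi$ of $h$, then the mean of $h(av)$ over $\Gamma$ is within $\frac14$ of $\int_\T h$. For such $v$ the mean of $\psi(av)$ is positive. Every other $v$ lies in the kernel of one of the finitely many characters $n\xi$ with $1\le n\le n_0$.
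\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multitile}]
Suppose that $P$ multi-tiles. By \eqref{eq:fourier} and Lemma \ref{lem:cells}, we have $\TL_{P,x}(t)=\vol(P)t^d$ for all $x\notin Z_P$ and $t\ge1$. If $v\notin Z_P$ is rational and $a\in\U$, then $av\notin Z_P$, because $av$ and $v$ generate the same subgroup. By \eqref{eq:constituent}, the $a$th constituent of $\ehr_{P+v}$ is $\vol(P)t^d$.

Suppose that $P$ does not multi-tile. Then $x\mapsto\TL_{P,x}(1)$ takes two different constant values on two nonempty open sets. By Lemma \ref{lem:orbit}, for rational $v$ outside a thin set there are units $a,a'\equiv1\pmod q$ with $\TL_{P,av}(1)\ne\TL_{P,a'v}(1)$. By \eqref{eq:constituent}, these numbers are the values at $t=1$ of the $a$th and the $a'$th constituents of $\ehr_{P+v}$.
\end{proof}

\section{What a single translate determines}

In this section $P$ and $Q$ are rational $d$-polytopes, and both $qP$ and $qQ$ are lattice polytopes. Put
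\[
N_P(x)=\big(\TL_{P,x}(1),\dots,\TL_{P,x}(q(d+1))\big)\in\R^{q(d+1)}.
\]
The quasi-polynomial $\TL_{P,x}$ is obtained from $N_P(x)$ by a fixed linear map. If the orders of $v$ and $w$ are prime to $q$, then \eqref{eq:constituent} and the Chinese remainder theorem give
\begin{equation}\label{eq:crt}
\ehr_{P+v}=\ehr_{Q+w}\quad\Longleftrightarrow\quad N_P(kv)=N_Q(kw)\ \text{ for all }k\in\Z.
\end{equation}
The case $k=0$ of the right-hand side says that $\ehr_P=\ehr_Q$.

\subsection{Generic sequences}
Let $S\subset\T$ be a closed subgroup. Its character group $\widehat S=\operatorname{Hom}(S,\R/\Z)$ is finitely generated. Using the Haar probability measure, put
\[
\widehat N_{P,S}(\xi)=\int_SN_P(x)\,e(-\xi(x))\,dx\qquad(\xi\in\widehat S).
\]
Let $M_{P,S}\subset\widehat S$ be the subgroup generated by the support of $\widehat N_{P,S}$. By \eqref{eq:fourier} we have $M_{P,\T}=M_P$.

A sequence $(v_i)$ of torsion points of $S$ is {\bf generic in $S$} if each nonzero $\xi\in\widehat S$ satisfies $\xi(v_i)\ne0$ for all large $i$. Every sequence of torsion points of $\T$ has a subsequence that is generic in some $S$. Indeed, closed subgroups satisfy the descending chain condition, so we can take $S$ minimal among those containing infinitely many terms. Let $Z_i$ be the thin set $\bigcup\ker\xi$, where $\xi\in\Z^d$ and $0<\|\xi\|\le i$. If $v_i\notin Z_i$ for all $i$, then $(v_i)$ is generic in $\T$.

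\begin{lemma}\label{lem:spectrum}
Let $(v_i)$ be generic in $S$. For $y\in\Q/\Z$, let $A_i(y)$ be the mean of the periodic function $k\mapsto N_P(kv_i)\,e(-ky)$ on $\Z$.
\begin{itemize}
\item[(1)] For each $\xi\in\widehat S$, we have $A_i(\xi(v_i))\to\widehat N_{P,S}(\xi)$.
\item[(2)] For each $\varepsilon>0$ there is a finite set $\Xi\subset\widehat S$ such that, for all large $i$, every $y$ with $\|A_i(y)\|\ge\varepsilon$ equals $\xi(v_i)$ for some $\xi\in\Xi$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\xi\ne0$ and large $i$, the mean of $e(\xi(kv_i))$ is zero. By Weyl's criterion, the mean of $f(kv_i)$ tends to $\int_Sf$ for every bounded function $f$ on $S$ that is continuous almost everywhere. By Lemma \ref{lem:cells}, $N_P$ is such a function, and (1) follows.

For (2), choose a vector-valued trigonometric polynomial $h$ on $S$ with $\int_S\|N_P-h\|<\varepsilon$. Let $\Xi$ be its set of frequencies. For large $i$, the mean of $\|N_P(kv_i)-h(kv_i)\|$ is less than $\varepsilon$. If $y\ne\xi(v_i)$ for all $\xi\in\Xi$, then the mean of $h(kv_i)e(-ky)$ is zero. Hence $\|A_i(y)\|<\varepsilon$.
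\end{proof}

\begin{proposition}\label{prop:rigid}
Let $(v_i)$ be generic in $S$, and let $(w_i)$ be generic in $S'$. Suppose that $N_P(kv_i)=N_Q(kw_i)$ for all $k$ and $i$. After passing to a subsequence, there is an isomorphism $\sigma:M_{P,S}\to M_{Q,S'}$ such that
\[
(\sigma\xi)(w_i)=\xi(v_i)\quad\text{and}\quad\widehat N_{Q,S'}(\sigma\xi)=\widehat N_{P,S}(\xi)\qquad\text{for all }\xi\in M_{P,S}\text{ and all }i.
\]
If $Q=P$ and $S'=S$, then $\sigma$ has finite order.
\end{proposition}

\begin{proof}
The functions $A_i$ of Lemma \ref{lem:spectrum} are the same for $(P,v_i)$ and for $(Q,w_i)$. Choose generators $\xi_1,\dots,\xi_r$ of $M_{P,S}$ in the support of $\widehat N_{P,S}$. By part (1) of the lemma, $\|A_i(\xi_s(v_i))\|$ is bounded away from zero for large $i$. By part (2) applied to $Q$, we then have $\xi_s(v_i)=\eta(w_i)$ for some $\eta$ in a fixed finite subset of $\widehat{S'}$. After passing to a subsequence, $\xi_s(v_i)=\eta_s(w_i)$ with $\eta_s$ independent of $i$. By part (1), $\widehat N_{Q,S'}(\eta_s)=\widehat N_{P,S}(\xi_s)\ne0$. So $\eta_s\in M_{Q,S'}$.

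If $\sum_sn_s\xi_s=0$ with $n_s\in\Z$, then $\sum_sn_s\eta_s$ vanishes at every $w_i$, and so it is zero by genericity. Thus $\xi_s\mapsto\eta_s$ defines a homomorphism $\sigma$ with $(\sigma\xi)(w_i)=\xi(v_i)$. Exchanging the roles of $P$ and $Q$ and passing to a further subsequence, we obtain $\tau:M_{Q,S'}\to M_{P,S}$ with $(\tau\eta)(v_i)=\eta(w_i)$. By genericity, $\tau\sigma$ and $\sigma\tau$ are the identity maps. The equality of Fourier coefficients follows from part (1) of the lemma.

Suppose that $Q=P$ and $S'=S$. Then $\sigma$ permutes the set $\{\xi\mid\|\widehat N_{P,S}(\xi)\|\ge\varepsilon\}$ for each $\varepsilon>0$. This set is finite by Parseval's identity, and it generates $M_{P,S}$ when $\varepsilon$ is small. So $\sigma$ has finite order.
\end{proof}

\subsection{The crystallographic restriction}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
By \eqref{eq:crt}, $\Sigma_P(v)$ is the subgroup of $\F_p^\times$ that fixes the function $k\mapsto N_P(kv)$. Suppose that the theorem fails. Then there are primes $p_i\to\infty$, not dividing $q$, and points $v_i$ of order $p_i$ such that $\Sigma_P(v_i)$ is a proper subgroup of order $n_i$ with $\varphi(n_i)>d$. Let $a_i$ be a generator of this cyclic group.

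We may assume that $(v_i)$ is generic in a closed subgroup $S$. Then $(a_iv_i)$ is also generic in $S$. A character of $S$ of finite order vanishes at $v_i$ for large $i$, so it is zero. Hence $S$ is a subtorus, and $M=M_{P,S}$ is free of rank at most $d$.

Suppose first that $M=0$. Then $N_P$ is constant almost everywhere on $S$. By Lemma \ref{lem:cells}, it is constant outside the kernels of finitely many nonzero characters of $S$. For large $i$, no point $kv_i$ with $p_i\nmid k$ lies in these kernels. So $\Sigma_P(v_i)=\F_{p_i}^\times$, a contradiction.

Thus $M\ne0$. Apply Proposition \ref{prop:rigid} with $Q=P$ and $w_i=a_iv_i$. We obtain an automorphism $\sigma$ of $M$ of finite order. Evaluation at $v_i$ is a homomorphism $\ell_i:M\to\frac1{p_i}\Z/\Z\cong\F_{p_i}$. It is nonzero for large $i$, and it satisfies $\ell_i\circ\sigma=a_i^{-1}\ell_i$. So $a_i^{-1}$ is a root modulo $p_i$ of the characteristic polynomial of $\sigma$. This polynomial is a product of cyclotomic polynomials $\Phi_n$ with $\varphi(n)\le d$. If $p_i\nmid n$, then a root of $\Phi_n$ in $\F_{p_i}$ has order exactly $n$. Hence $\varphi(n_i)\le d$ for large $i$, a contradiction.
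\end{proof}

\subsection{Coincidences between generic translates}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We claim that, for some $i\geq q$, condition (1) implies (2) for all $v,w\notin Z_i$ of the same prime order. Otherwise there are counterexamples $v_i,w_i\notin Z_i$ for all $i\geq q$. Both sequences are generic in $\T$. The common order of $v_i$ and $w_i$ exceeds $i$, so it is prime to $q$. Then \eqref{eq:crt}, Proposition \ref{prop:rigid} and \eqref{eq:fourier} give (2) along a subsequence, a contradiction. Fix such an $i$, and put $Z=Z_i\cup Z_P\cup Z_Q$.

Assume (2), and let $p$ be the order of $v$ and $w$. Let $X=\operatorname{Hom}(M_P,\R/\Z)$. Define $\alpha,\beta:\T\to X$ by $\alpha(x)(\xi)=(\xi,x)$ and $\beta(x)(\xi)=(\sigma\xi,x)$. These are surjective homomorphisms of compact groups, so they are open maps. By (2) we have $\alpha(v)=\beta(w)$. By (2) and \eqref{eq:fourier}, there is one square-integrable function $f$ on $X$ such that $N_P=f\circ\alpha$ and $N_Q=f\circ\beta$ almost everywhere.

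Let $p\nmid k$. Then $kv\notin Z_P$, so $N_P$ is constant near $kv$. Hence $f=N_P(kv)$ almost everywhere on a neighborhood of $\alpha(kv)$. In the same way, $f=N_Q(kw)$ almost everywhere on a neighborhood of $\beta(kw)=\alpha(kv)$. So $N_P(kv)=N_Q(kw)$. For $p\mid k$ this equality holds because $\ehr_P=\ehr_Q$. Now \eqref{eq:crt} gives (1).

Finally let $M_P=M_Q=\Z^d$, and let $g$ be the inverse transpose of $\sigma$. The two conditions on $\sigma$ say that $w=gv$ in $\T$ and that $\widehat{gP}=\widehat Q$ on $\Z^d$. The latter holds if and only if the lattice translates of $gP$ and of $Q$ cover almost every point equally often. This is equivalent to equidecomposability by lattice translations (compare \cite{LL}). Indeed, cut both polytopes along one $\Z^d$-periodic arrangement that contains all their facet hyperplanes, and match the pieces in each $\Z^d$-orbit of $d$-dimensional cells.
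\end{proof}

\subsection{Recovering the polytope}

For a lattice $d$-polytope $R$ and a primitive vector $u\in\Z^d$, put $\nu_R(u)=\vol_{u^\perp}(R_u)$. This is the relative volume of the facet with inner normal $u$, or zero if there is no such facet. We have
\[
\widehat R(tu)=\int\phi(s)e(ts)\,ds,\qquad\text{where}\quad\phi(s)=\vol_{u^\perp}\big(\{y\in R\mid(u,y)=s\}\big).
\]
The function $\phi$ is supported on an interval with integral endpoints. On that interval it is continuous and piecewise polynomial, with values $\nu_R(u)$ and $\nu_R(-u)$ at the left and right endpoints. Integration by parts gives, for integers $m\geq1$ and $t\to\infty$,
\begin{equation}\label{eq:limit}
-2\pi\sqrt{-1}\;t\,\widehat R(tmu)\ \longrightarrow\ \frac{\nu_R(u)-\nu_R(-u)}m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Let $u_1,\dots,u_r$ be the primitive inner facet normals of $P$. By hypothesis $\nu_P(-u_s)=0$, so \eqref{eq:limit} shows that $u_s\in M_P$. Hence $M_P=\Z^d$.

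Suppose that the theorem fails. Then there are rational points $v_i\notin Z_i$, lattice polytopes $Q_i$ and rational points $w_i$ such that $\ehr_{Q_i+w_i}=\ehr_{P+v_i}$, while $Q_i+w_i$ is not equivalent to $P+v_i$. Each $Q_i$ has dimension $d$ and the same volume as $P$. There are finitely many such lattice polytopes up to $\GL_d(\Z)\ltimes\Z^d$ \cite{LZ}. So we may assume that $Q_i=Q$ is fixed, and that $(w_i)$ is generic in a closed subgroup $S'$.

Here $q=1$, so \eqref{eq:crt} holds for points of any order. It gives $\ehr_P=\ehr_Q$, and Proposition \ref{prop:rigid} gives an injection $\sigma:\Z^d\to\widehat{S'}$. Thus $S'=\T$, and $\sigma$ is a nonsingular integer matrix with
\[
\widehat Q(t\sigma\xi)=\widehat P(t\xi)\quad(\xi\in\Z^d,\ t\geq1)\qquad\text{and}\qquad\sigma^{\mathsf T}w_i=v_i\ \text{ in }\T.
\]

Write $\sigma u_s=m_su_s'$ with $u'_s$ primitive and $m_s\ge1$. The vectors $u'_s$ are distinct. By \eqref{eq:limit},
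\[
\nu_Q(u_s')=\nu_Q(-u_s')+m_s\nu_P(u_s)\ \ge\ \nu_P(u_s).
\]
The coefficient of $t^{d-1}$ in an Ehrhart polynomial is half the sum of the relative volumes of the facets. So this sum is the same for $P$ and $Q$. It follows that all $m_s=1$, that the primitive inner facet normals of $Q$ are exactly the vectors $\sigma u_s$, and that $\nu_Q(\sigma u_s)=\nu_P(u_s)$.

The vector $\nu_P(u_s)u_s$ is the inner unit normal of a facet multiplied by its Euclidean area. A linear map $g$ acts on such vectors by $|\det g|\,(g^{\mathsf T})^{-1}$. Put $\delta=|\det\sigma|^{1/(d-1)}$ and $g=\delta\,(\sigma^{\mathsf T})^{-1}$. Then $|\det g|=\delta$ and $|\det g|\,(g^{\mathsf T})^{-1}=\sigma$. By Minkowski's uniqueness theorem, $Q$ is a translate of $gP$. Since $\vol(Q)=\vol(P)$, we get $\delta=1$. Therefore $g\in\GL_d(\Z)$, $Q=gP+z$ with $z\in\Z^d$, and $w_i=gv_i$ in $\T$. So $Q+w_i$ is equivalent to $P+v_i$, a contradiction.
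\end{proof}

\section{Some examples}

\begin{example}
Let $P$ be the parallelogram spanned by $(\frac12,0)$ and $(\frac12,1)$. Its lattice width over each edge is $1$, but its edge vectors are not integral. By Theorem \ref{thm:coefficient}, the linear coefficient has the gcd property for all translates, while the constant term does not. For every rational polytope of dimension at least two, these two coefficients together suffice in the proof of Theorem \ref{thm:zonotope}.
\end{example}

\begin{example}
Let $P=\conv\{\pm\mathbf e_i\pm\mathbf e_j\mid 1\le i<j\le4\}$ be the $24$-cell. Its facets are centrally symmetric and its $2$-faces are triangles. By Corollary \ref{cor:lattice}, the coefficients of $t^2$ and $t^3$ have the gcd property for all translates. The linear coefficient is negative for some translate and fails the gcd property for some translate. Nevertheless, by Theorem \ref{thm:multitile}, every translate of prime order outside a thin set has the gcd property.
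\end{example}

\begin{example}\label{ex:sharp}
Let $r=\varphi(n)\le d$. We construct a polytope for which $\Sigma_P(v)$ is a proper subgroup of order divisible by $n$, for infinitely many primes. Let $g\in\GL_r(\Z)$ have characteristic polynomial $\Phi_n$. Let $P_0\subset\R^r$ be a $g$-invariant rational $r$-polytope of volume less than $1$, and put $P=P_0\times[0,1]^{d-r}$. For a large prime $p\equiv1\pmod n$, choose $a\in\F_p^\times$ of order $n$ and $v_0\in\R^r/\Z^r$ of order $p$ with $gv_0=av_0$. Then $a\in\Sigma_P(v)$ for $v=(v_0,0)$.

If a nonzero character $\xi$ vanishes at $v_0$, then so do all $\xi\circ g^s$. These generate a subgroup of finite index in $\Z^r$, since $\Phi_n$ is irreducible, and $p$ must divide that index. So the points $v_0$ form a generic sequence as $p\to\infty$. Since $P_0$ does not multi-tile, $\ehr_{P+kv}(1)=2^{d-r}\,\TL_{P_0,kv_0}(1)$ is not constant in $k\in\F_p^\times$ for large $p$. Hence $\Sigma_P(v)\ne\F_p^\times$.
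\end{example}

\begin{example}\label{ex:hyp}
Both hypotheses of Theorem \ref{thm:torelli} are needed.

First consider the hexagons spanned by $(1,0),(0,1),(1,4)$ and by $(1,0),(0,1),(2,3)$. The facet normals of each generate $\Z^2$. The hexagons are not equivalent, since the absolute values of the determinants of pairs of generators are $1,1,4$ and $1,2,3$. By \eqref{eq:formula}, the translates of either one by points of prime order $p$ outside a thin set have the constituent $6t^2+3t+1$ for $p\mid k$ and the constituent $6t^2$ otherwise.

Next consider the triangles $P=\conv\{(0,0),(1,0),(2,7)\}$ and $Q=\conv\{(0,0),(1,0),(3,7)\}$. They are not equivalent, because the three interior lattice points are collinear only for $P$. Both have area $\frac72$ and primitive edges. So their primitive inner normals $u_s$ and $u'_s$ have sum zero and generate subgroups of index $7$. For every $v$ of order prime to $7$ there is a $w$ of the same order with $(u_s',w)\equiv(u_s,v)$ modulo $\Z$ for $s=1,2,3$. The linear Ehrhart coefficient depends only on these three residues, and the constant term depends only on the order. Hence $\ehr_{P+v}=\ehr_{Q+w}$.
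\end{example}

\section{Problems}

\subsection*{Effective bounds}
The proofs in Section 7 pass to subsequences. They give no bound for the exceptional primes in Theorem \ref{thm:crystal}, nor for the thin sets in Theorems \ref{thm:torelli} and \ref{thm:generic}.

\begin{problem}
Bound these exceptional sets in terms of the dimension, the volume and the denominator of the polytopes.
\end{problem}

\subsection*{Arbitrary rational polytopes}
Theorem \ref{thm:torelli} compares $P+v$ only with almost integral polytopes. Its proof uses the finiteness theorem of \cite{LZ}, which has no analogue when the denominators are unbounded.

\begin{problem}
Let $P$ be as in Theorem \ref{thm:torelli}. Does the Ehrhart quasi-polynomial determine $P+v$ up to unimodular equivalence among all rational polytopes, for every rational $v$ outside a thin set?
\end{problem}

\end{document}
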